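\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Rf}{\mathrm{Ref}}
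\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\rk}{rk}

\title{Higher extensions between simple modules of pro-$p$-Iwahori Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in every degree, the extension groups between simple modules of a pro-$p$-Iwahori Hecke algebra in characteristic $p$.
As an application we find the projective dimension of every simple module, with no condition on the reductive group or on $p$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ with residue characteristic $p$, and let $\cH$ be its pro-$p$-Iwahori Hecke algebra over an algebraically closed field $C$ of characteristic $p$.
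This algebra acts on the pro-$p$-Iwahori invariants of every modulo $p$ representation of $G$.
Its simple modules are known by the work of Ollivier, Vign\'eras and Abe \cite{Oll,Vig3,Abe19}.

Abe \cite{Abe} reduced $\Ext^n$ between simple modules to $\Ext^{n-r}$ between supersingular modules of a generic algebra, for an explicit $r\ge 0$, and he calculated the latter in degree one.
Between characters, degree one had been treated by Fayers \cite{Fay} for finite Coxeter groups and by Nadimpalli \cite{Nad} for the affine subalgebra.
Less is known in higher degrees.
For split $G$, Ollivier and Schneider \cite{OS} proved that $\cH$ is Gorenstein and usually has infinite global dimension.
Koziol \cite{Koz} classified the simple modules of finite projective dimension when $G$ is split and $p\nmid\#\pi_1(G)_{\mathrm{tor}}$.
Dupr\'e \cite{Dup} described the Gorenstein homotopy category, which governs extensions of large degree, for $\mathrm{GL}_2$, $\mathrm{SL}_2$ and $\mathrm{PGL}_2$.
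We know of no earlier general formula in degrees $n\ge2$, even for the $0$-Hecke algebra of a finite Coxeter group.

In this paper we calculate $\Ext^n_\cH(\pi_1,\pi_2)$ for all $n$, all simple modules $\pi_1,\pi_2$, all $G$ and all $p$.
Unless it vanishes by Abe's reduction, it is given by
\begin{equation}\label{eq:intro}
\Ext^n_\cH(\pi_1,\pi_2)\simeq\bigoplus_{i,m}H^{n-r-|m|-d_m}(\Omega_m,U_m)
\end{equation}
(Theorem~\ref{thm:main} and Corollary~\ref{cor:all}).
Here $i$ runs over a finite set, $m$ runs over certain $\Z_{\ge0}$-valued functions on an affine Dynkin diagram, and $|m|$ is the sum of the values of $m$.
The group $\Omega_m$ is finitely generated and abelian.
The integer $d_m$ and the finite-dimensional module $U_m$ are explicit.
We now describe the steps.
Let $\cA$ be the affine subalgebra of a generic algebra and $\Omega$ the group of elements of length zero.

(1)
We construct two projective resolutions of each character $\Xi$ of $\cA$ (Proposition~\ref{prop:resolution}).
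They have the same terms and different differentials.

(2)
After applying $\Hom_\cA(-,\Xi')$ for a second character $\Xi'$, some components of the differential vanish for the first resolution and others vanish for the second.
Using the two in turn, we decompose $\RHom_\cA(\Xi,\Xi')$ into cochain complexes of explicit simplicial complexes (Theorem~\ref{thm:split}).
This is the main step.
It works for any Coxeter system of finite rank, and it is equivariant for the stabilizer of $\Xi$ and $\Xi'$ in $\Omega$.

(3)
For supersingular modules and affine Dynkin diagrams, each of these complexes has cohomology in at most one degree.
This gives \eqref{eq:intro}.
It also shows that the spectral sequence
\[
H^i(\Omega,\Ext^j_\cA(\sigma,\sigma'))\Rightarrow\Ext^{i+j}_\cH(\sigma,\sigma')
\]
degenerates at $E_2$.
In total degree one this is \cite[Theorem~4.5]{Abe}.
For arbitrary Coxeter systems the degeneration is false (Remark~\ref{rem:sharp}).

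(4)
We write $\sum_n\dim\Ext^n_\cH(\pi_1,\pi_2)t^n$ as an explicit rational function (Corollary~\ref{cor:series}).
There is one exception.
If $p=3$ and the diagram has a component $\widetilde A_{6j-1}$, some of the $U_m$ need not be semisimple, and we leave those terms in the form \eqref{eq:intro}.

(5)
We prove that the projective dimension of a simple module is either the $F$-rank of $G$ or infinite, and we decide which (Theorem~\ref{thm:pd}).
This removes both hypotheses from Koziol's classification.

The resolutions in (1) are modelled on Benson's multiple complex for the nilCoxeter algebra \cite{Ben}.
Their index set, the flags of spherical subsets, goes back to De Concini and Salvetti \cite{DS}, and it also appears in Koizumi's calculation of magnitude homology \cite{Koi}.
We pass from the nilCoxeter algebra to $\cH$ by means of alcove walks \cite{Gor,Vig1}.
The Yoneda product is not studied here.

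\section{Preliminaries}
\subsection{Generic algebras}
All modules are right modules.
A \emph{datum} consists of the following \cite[4.3]{Vig1}.
\begin{itemize}
\item A Coxeter system $(W_\aff,S)$ with $S$ finite, and a finitely generated abelian group $\Omega$ acting on it. We put $W=W_\aff\rtimes\Omega$.
\item An extension $1\to Z_\kappa\to W(1)\to W\to1$, where $Z_\kappa$ is finite abelian of order prime to $p$.
\item An element $c_s\in C[Z_\kappa]$ for each lift $s\in W(1)$ of a reflection, such that $c_{wsw^{-1}}=wc_sw^{-1}$ and $c_{ts}=tc_s$ for $w\in W(1)$, $t\in Z_\kappa$.
\end{itemize}
The length function $\ell$ is inflated to $W(1)$.
There is a $C[q]$-algebra $\cH_q$ with basis $\{T_w\}_{w\in W(1)}$ in which $T_vT_w=T_{vw}$ if the lengths add, and $T_s^2=qT_{s^2}+c_sT_s$ if $s$ lifts an element of $S$.
The algebra of the datum is $\cH=\cH_q/q\cH_q$.
We write
\[
T_w^+=T_w,\qquad T_w^-=T_w^*=q^{\ell(w)}T_{w^{-1}}^{-1}.
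\]
Thus $T_s^-=T_s-c_s$, the $T_w^-$ also satisfy the braid relations, and $T_s^+T_s^-=T_s^-T_s^+=0$ in $\cH$.
We identify the signs $\pm$ with $\pm1$.

For $I\subset S$ let $W_I$ be the subgroup generated by $I$.
Let $W_I(1)$ and $\Omega(1)$ be the inverse images of $W_I$ and $\Omega$ in $W(1)$.
Let $\cA_I\subset\cH$ be the span of the $T_w$ with $w\in W_I(1)$, and put $\cA=\cA_S$.
A lift of $w\in W$ is denoted by $\tilde w$.
We drop the tilde in formulas which hold for suitable lifts.
Stabilizers in $\Omega$ and $\Omega(1)$ are indicated by subscripts.

\subsection{Coxeter groups}
Two elements of $S$ are \emph{adjacent} if they do not commute, and connectedness refers to this graph.
Let $I^\perp$ be the set of $s\in S\setminus I$ adjacent to no element of $I$.
We call $I$ \emph{spherical} if $W_I$ is finite, and then $w_I$ is its longest element.
Let $\Rf_I$ be the set of reflections in $W_I$, and let $\supp(w)$ be the smallest $I$ with $w\in W_I$.

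For $x,y\in W_\aff$ put
\[
N(x)=\{r\in\Rf_S\mid\ell(rx)<\ell(x)\},\qquad N(x,y)=N(x)\bigtriangleup N(y).
\]
Then $N(x,y)=xN(x^{-1}y)x^{-1}$ has $\ell(x^{-1}y)$ elements.
We say that $y$ is \emph{between} $x$ and $z$ if $N(x,y)\cap N(y,z)=\emptyset$, or equivalently $\ell(x^{-1}z)=\ell(x^{-1}y)+\ell(y^{-1}z)$.
The set $\Des(y)=N(y)\cap S$ is spherical.

Let $I$ be spherical.
Then $N(x,xw_I)=\Rf_I$ for $x\in W_I$.
If $y=uw$ with $u\in W_I$ and $w$ minimal in $W_Iw$, then $N(y)\cap\Rf_I=N(u)$.
In particular $u=w_I$ if and only if $I\subset\Des(y)$.

\begin{lem}\label{lem:support}
If $J$ is connected and spherical and $s\in J$, then $\supp(w_{J\setminus\{s\}}w_J)=J$.
\end{lem}
\begin{proof}
Put $b=w_{J\setminus\{s\}}w_J$, so that $N(b)=\Rf_J\setminus\Rf_{J\setminus\{s\}}$.
Given $t\in J$, take a shortest path $s=s_0,\dots,s_k=t$ in $J$.
The reflection $s_k\dotsm s_1s_0s_1\dotsm s_k$ has support $\{s_0,\dots,s_k\}$, so it lies in $N(b)\subset W_{\supp(b)}$.
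\end{proof}

\subsection{Characters}
Let $\Xi$ be a character of $\cA$ and $\chi$ its restriction to $Z_\kappa$.
The \emph{sign function} $\eps\colon S\to\{+1,-1,0\}$ of $\Xi$ is defined by $\eps(s)=\pm1$ if $\Xi(T^\pm_s)\ne0$, and $\eps(s)=0$ if $\Xi(T_s^+)=\Xi(T_s^-)=0$.
The pair $(\chi,\eps)$ determines $\Xi$.

\begin{lem}\label{lem:sign}
\begin{enumerate}
\item We have $\eps(s)\ne0$ if and only if $\chi(c_{\tilde s})\ne0$. In this case $s$ fixes $\chi$.
\item For $w\in W_\aff$ and $\delta=\pm$, we have $\Xi(T_w^\delta)\ne0$ if and only if $\eps=\delta$ on $\supp(w)$.
\item If $D$ is spherical and $\eps$ is a non-zero constant on each component of $D$, then $\Xi|_{\cA_D}$ is an injective module.
\end{enumerate}
\end{lem}
\begin{proof}
The equivalence in (1) follows from $T_s^+T_s^-=0$ and $T_s^+-T_s^-=c_s$.
For $t\in Z_\kappa$ we have $c_{\tilde s}=c_{t\tilde st^{-1}}=(t\tilde st^{-1}\tilde s^{-1})c_{\tilde s}$, which gives the rest of (1).
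The braid relations give (2).

In (3), the idempotent $e_\chi\in C[Z_\kappa]$ of $\chi$ is central in $\cA_D$ by (1).
Let $a^\pm$ lift the longest element for $D\cap\eps^{-1}(\pm1)$, and put $e=e_\chi T^+_{a^+}T^-_{a^-}$.
The last two factors commute up to a change of lifts.
Hence $e$ is killed on both sides by $T_s^{-\eps(s)}$ for all $s\in D$, and so $ea=ae=\Xi(a)e$ for $a\in\cA_D$.
Since $\Xi(e)\ne0$, the character $\Xi$ is a direct factor of the algebra $\cA_D$.
\end{proof}

Conversely, every pair $(\chi,\eps)$ satisfying the equivalence in (1) comes from a character \cite{Vig3}.
We call $\Xi$ \emph{supersingular} if $\eps^{-1}(+1)$ and $\eps^{-1}(-1)$ are spherical.
Let $V$ be a finite-dimensional irreducible $\Omega(1)_\Xi$-module on which $Z_\kappa$ acts by $\chi$.
Then $\Xi\otimes V$ is a module over $\cH_\Xi=\cA\,C[\Omega(1)_\Xi]$, and we put $\pi_{\Xi,V}=(\Xi\otimes V)\otimes_{\cH_\Xi}\cH$.

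\subsection{Simple modules and Abe's reduction}
The pro-$p$-Iwahori Hecke algebra of $G$ is the algebra of a datum \cite{Vig1}.
Its simple supersingular modules are the $\pi_{\Xi,V}$ with $\Xi$ supersingular \cite{Oll,Vig3}.

Let $Z$ be a minimal Levi subgroup, $Z^0$ its parahoric subgroup and $\Lambda=Z/Z^0$.
The rank of $\Lambda$ is the $F$-rank $\rk G$.
Let $\Delta$ be the set of simple roots.
For $X\subset\Delta$, let $G'_X$ be the group generated by the root subgroups of the Levi subgroup attached to $X$.
Denote the images of $Z\cap G'_X$ in $W(1)$ and in $\Lambda$ by $\Lambda'_X$ and $\Lambda_X$.
The group $\Lambda_X$ is the translation lattice of the affine Weyl group of $X$, so $\Lambda_X=\bigoplus_{\alpha\in X}\Lambda_{\{\alpha\}}\simeq\Z^X$.

For a standard parabolic subgroup $P$, the objects attached to its Levi subgroup carry the subscript $P$.
For a simple supersingular $\cH_P$-module $\sigma$, let $\Delta(\sigma)$ consist of $\Delta_P$ and of those $\alpha\in\Delta$ orthogonal to $\Delta_P$ for which $\Lambda'_{\{\alpha\}}$ acts trivially on $\sigma$.
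The simple $\cH$-modules $I(P,\sigma,Q)$ are parametrized by the triples with $\Delta_P\subset\Delta_Q\subset\Delta(\sigma)$ \cite{Abe19}.
The next theorem combines Lemma~3.1, Proposition~3.4, Theorem~3.8 and subsection~3.4 of \cite{Abe}.

\begin{thm}[Abe]\label{thm:abe}
Let $\pi_i=I(P_i,\sigma_i,Q_i)$ for $i=1,2$.
Then $\Ext^*_\cH(\pi_1,\pi_2)=0$ unless
\begin{equation}\label{eq:abe}
P_1=P_2,\qquad\Delta_{Q_2}\subset\Delta(\sigma_1)\subset\Delta_{Q_1}\cup\Delta(\sigma_2).
\end{equation}
Assume \eqref{eq:abe}, and put $P=P_1$,
\[
X=(\Delta(\sigma_1)\cap\Delta(\sigma_2))\setminus\Delta_P,\qquad r=\#((\Delta_{Q_1}\cap\Delta(\sigma_2))\bigtriangleup\Delta_{Q_2}).
\]
Let $\overline\cH$ be the quotient of $\cH_P$ by the relations $T^P_\lambda=1$ for $\lambda\in\Lambda'_X$.
Then
\[
\Ext^n_\cH(\pi_1,\pi_2)\simeq\Ext^{n-r}_{\overline\cH}(\sigma_1,\sigma_2).
\]
Moreover $\overline\cH$ is the algebra of the quotient datum $W_P(1)/\Lambda'_X$, with Coxeter system $(W_{\aff,P},S_P)$ and length zero group $\Omega_P/\Lambda_X$.
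\end{thm}

As $\Lambda'_X$ acts trivially on $\sigma_i$, this module is of the form $\pi_{\Xi,V}$ over $\overline\cH$ too.
We say that a datum is \emph{of affine type} if every component of $S$ is an affine Dynkin diagram, $\Omega$ preserves each component, and $\Omega$ acts by rotations on the components which are cycles.
The data of $\cH_P$ and $\overline\cH$ are of affine type, since $W_P$ acts on the apartment through an extended affine Weyl group.

\section{Two projective resolutions}\label{sec:resolution}
In this section and the next the datum is arbitrary.
We fix two characters $\Xi,\Xi'$ of $\cA$ which are \emph{fixed by $\Omega$}, with parameters $(\chi,\eps)$ and $(\chi',\eps')$.
We also fix finite-dimensional $\Omega(1)$-modules $V,V'$ on which $Z_\kappa$ acts by $\chi,\chi'$.
Then $M=\Xi\otimes V$ and $M'=\Xi'\otimes V'$ are $\cH$-modules.

\subsection{Alcove walks}
Fix $\delta\in\{+,-\}$, and put $S^\delta=\eps^{-1}(\delta)$ and $W^\delta=W_{S^\delta}$.
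Write $x\in W_S(1)$ as $x=uw$, where $u\in W_{S^\delta}(1)$ and $w$ has minimal length in $W_{S^\delta}(1)w$.
In $\cH_q[q^{\pm1/2}]$ define
\[
\Theta(x)=q^{-\ell(x)/2}T_u^{-\delta}T_w^\delta,\qquad E^\delta(x,y)=q^{\ell(x^{-1}y)/2}\Theta(x)^{-1}\Theta(y).
\]

\begin{lem}\label{lem:walk}
The element $E(x,y)=E^\delta(x,y)$ lies in $\cH_q$.
Its image in $\cH$, denoted by the same symbol, has the following properties.
\begin{enumerate}
\item Let $s\in S$ and let $r\in W_\aff$ be the reflection $xsx^{-1}$.
Then $E(x,xs)=T_s^{-\delta}$ if $r$ lies in exactly one of $W^\delta$ and $N(x)$, and $E(x,xs)=T_s^\delta$ otherwise.
\item $E(x,y)E(y,z)$ is $E(x,z)$ if $y$ is between $x$ and $z$, and is zero otherwise.
\item For fixed $x$ and $I$, the $E(x,xw)$ with $w\in W_I(1)$ form a basis of $\cA_I$.
\item For $t\in Z_\kappa$ and $\omega\in\Omega(1)$ we have $E(x,xt)=T_t$, $E(tx,ty)=E(x,y)$ and $T_\omega^{-1}E(x,y)T_\omega=E(\omega^{-1}x\omega,\omega^{-1}y\omega)$.
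\item $E(ax,ay)=E(x,y)$ for $x,y\in W_I(1)$ and $a\in W_{I^\perp}(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\hat T_w^\pm=q^{-\ell(w)/2}T_w^\pm$.
Since $(\hat T_w^\pm)^{-1}=\hat T^\mp_{w^{-1}}$, we have $\hat T^\eta_{ws}=\hat T_w^\eta\hat T_s^{\pm\eta}$ according as $\ell(ws)=\ell(w)\pm1$.
Write $x=uw$ as above.
By Deodhar's lemma there are two cases.
In the first, $r\notin W^\delta$ and $ws$ is minimal in its coset, and (1) follows at once.
In the second, $r\in W^\delta$ and $ws=s'w$ with $s'$ lifting an element of $S^\delta$.
Then $T^\delta_{s'}T_w^\delta=T_w^\delta T_s^\delta$.
The same identity for $s^{-1}$ gives $T^{-\delta}_{s'}T_w^\delta=T_w^\delta T_s^{-\delta}$.
Now (1) follows from $\Theta(xs)=\hat T^{-\delta}_{us'}\hat T^\delta_w$.

By definition $E(x,y)E(y,z)=q^kE(x,z)$ with $2k=\ell(x^{-1}y)+\ell(y^{-1}z)-\ell(x^{-1}z)$.
So $E(x,xw)$ is a product of elements $T_s^\pm$ along a reduced expression of $w$.
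It therefore lies in $\cH_q$, and it is $T_w$ plus shorter terms with support in $\supp(w)$.
This proves (2) and (3).
Part (4) follows from the definition, because $\Omega$ preserves $S^\delta$.
Part (5) follows from (1) and (2).
\end{proof}

We record some consequences of (1) and (2).
First, $\Xi(E(1,s))=0$ for all $s\in S$.
Next, if $N(x)\subset N(y)$, then
\begin{equation}\label{eq:up}
E(x,y)=\begin{cases}T^\delta_{x^{-1}y}&(N(x,y)\cap W^\delta=\emptyset),\\ T^{-\delta}_{x^{-1}y}&(N(x,y)\subset W^\delta).\end{cases}
\end{equation}
Finally, if $I$ is spherical, $s\in I$ and $\eps(s)\ne0$, then
\begin{equation}\label{eq:down}
E(w_I,sw_I)=T^{\eps(s)}_{w_Isw_I}.
\end{equation}

For $x\in W_\aff$ put $V_x=V\otimes_{C[Z_\kappa]}C[Z_\kappa\tilde x]$.
The group $\Omega(1)$ acts on $\bigoplus_xV_x$ by $(v\otimes\tilde x)\omega=v\omega\otimes\omega^{-1}\tilde x\omega$, and this extends the right action of $Z_\kappa$.
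Tensor products with $\cA$ or $\cA_I$ are taken over $C[Z_\kappa]$ unless indicated otherwise.
By Lemma~\ref{lem:walk}, the $\cA$-homomorphism
\[
\phi_{x,y}\colon V_y\otimes\cA\to V_x\otimes\cA,\qquad v\otimes\tilde y\otimes a\mapsto v\otimes\tilde x\otimes E(\tilde x,\tilde y)a
\]
is well defined, and these maps are compatible with the action of $\Omega(1)$.
The composite $\phi_{x,y}\phi_{y,z}$ is $\phi_{x,z}$ if $y$ is between $x$ and $z$, and is zero otherwise.
Moreover $\phi_{x,y}$ is injective on $V_y$, and
\begin{equation}\label{eq:basis}
V_x\otimes\cA_I=\bigoplus_{y\in xW_I}\phi_{x,y}(V_y).
\end{equation}

\subsection{The complex}
Let $\cM$ be the set of functions $m\colon S\to\Z_{\ge0}$ with spherical support.
We write $1_I$ and $1_s$ for characteristic functions.
For $m\in\cM$ put
\[
|m|=\sum_sm(s),\quad I_i(m)=\{s\mid m(s)\ge i\},\quad w_m=w_{I_1(m)}w_{I_2(m)}\dotsm,\quad x_m=w_m^{-1}.
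\]

\begin{lem}\label{lem:cube}
If $m\le m'\le m''\le m+1_S$ with $m,m',m''\in\cM$, then $x_{m'}$ is between $x_m$ and $x_{m''}$.
On the other hand, $x_{m+1_s}$ is never between $x_m$ and $x_{m+2\cdot1_s}$.
\end{lem}
\begin{proof}
Since $N(x,xw_I)=\Rf_I$ for $x\in W_I$, the set $N(x_m)$ is the symmetric difference of the sets $\Rf_{I_i(m)}$, $i\ge1$.
So $r\in N(x_m)$ if and only if $\mu_m(r)=\min_{s\in\supp(r)}m(s)$ is odd.
In the first situation $\mu_m\le\mu_{m'}\le\mu_{m''}\le\mu_m+1$, so for each $r$ the parity changes at most once.
In the second it changes twice for $r=s$.
\end{proof}

To keep track of signs, consider the algebra with generators $\xi_s$ ($s\in S$) and relations $\xi_s\xi_t=-\xi_t\xi_s$ for $s\ne t$.
The group $\Omega$ acts on it by permuting the generators.
Let $L_m$ be the line of multidegree $m$.
Thus $\Omega_m$ acts on $L_m$ by the sign of its permutation of $\{s\mid m(s)\text{ is odd}\}$.
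For $m(s)>0$, let $\partial_s\colon L_m\to L_{m-1_s}$ be the inverse of left multiplication by $\xi_s$.
Define
\[
\cP^\delta=\bigoplus_{m\in\cM}L_m\otimes V_{x_m}\otimes\cA,\qquad d=\sum_{s\in\supp(m)}\partial_s\otimes\phi_{x_{m-1_s},x_m},
\]
with the term $m$ in homological degree $|m|$.
Lemma~\ref{lem:cube} gives $d^2=0$.
Since $\cP^\delta=(\bigoplus_mL_m\otimes V_{x_m})\otimes_{C[\Omega(1)]}\cH$, this is a complex of $\cH$-modules.
Its terms are projective over $\cA$, because $C[Z_\kappa]$ is semisimple.

\begin{prop}\label{prop:resolution}
The action map $V\otimes\cA\to M$ makes $\cP^\delta$ a resolution of $M$.
\end{prop}

By \eqref{eq:basis}, as a complex of vector spaces,
\begin{equation}\label{eq:decomp}
\cP^\delta=\bigoplus_{y\in W_\aff}\cB(S,y)\otimes V_y.
\end{equation}
Here $\cB(S,y)=\bigoplus_{m\in\cM}L_m$, and its differential is the sum of those $\partial_s$ for which $x_m$ is between $x_{m-1_s}$ and $y$.
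Filter $\cB(S,y)$ by $\#\supp(m)$.
The associated graded complex is the direct sum of the complexes $\cB_I(S,y)$ formed by the terms with support $I$.

\begin{lem}\label{lem:exact}
\begin{enumerate}
\item The homology of $\cB(S,y)$ is $L_0$ if $y=1$, and is zero otherwise.
\item The homology of $\cB_I(S,y)$ is $L_{1_I}$ if $I\subset\Des(y)$, and is zero otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
Write $y=uw$ with $u\in W_I$ and $w$ minimal in $W_Iw$.
If $m=m'+1_I$ has support $I$, then $x_m=x_{m'}w_I$.
For $m'(s)>0$ we have
\[
N(x_{m-1_s},x_m)=N(x_{m'-1_s},x_{m'})\subset\Rf_I,\qquad N(x_m,y)\cap\Rf_I=N(x_{m'},uw_I).
\]
Hence right multiplication by a generator of $L_{1_I}$ identifies $\cB(I,uw_I)$ with $\cB_I(S,y)$, raising degrees by $\#I$.
So (2) follows from (1) for the system $(W_I,I)$.

The lines $L_{1_I}$ with $I\subset\Des(y)$ form a subcomplex of $\cB(S,y)$, namely the augmented chain complex of the simplex on $\Des(y)$.
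It is acyclic if $y\ne1$, and it is $L_0$ if $y=1$.
Let $\overline\cB(S,y)$ be the quotient.
We prove by induction on $n$ that $H_n(\overline\cB(S,y))=0$ for all Coxeter systems and all $y$.
The graded piece of $\overline\cB(S,y)$ with empty support is zero.
Let $I\ne\emptyset$.
Up to the shift by $\#I$, the piece with support $I$ is $\overline\cB(I,1)$ if $I\subset\Des(y)$.
Otherwise it is $\cB(I,uw_I)$ with $uw_I\ne1$, which is quasi-isomorphic to $\overline\cB(I,uw_I)$.
Since $\#I\ge1$, the inductive hypothesis shows that no piece has homology in degree $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resolution}]
The action map is bijective on $V_1$.
It kills $\phi_{1,y}(V_y)$ for $y\ne1$, since $\Xi(E(1,s))=0$.
Now apply \eqref{eq:decomp} and Lemma~\ref{lem:exact}~(1).
\end{proof}

\subsection{Comparison of the two resolutions}
For a spherical set $I$ put $M^I=\phi_{1,w_I}(V_{w_I})\subset V\otimes\cA_I$.
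It is killed by $E(w_I,w_Is)$ for every $s\in I$, so $\cA_I$ acts on it through a character $\Xi^I$.
Thus $M^I\simeq\Xi^I\otimes V_{w_I}$ is a module over $\cA_IC[\Omega(1)_I]$, which is the algebra of a datum with Coxeter system $(W_I,I)$ and length zero group $\Omega_I$.
We have $\Xi^I(T_t)=\chi(w_Itw_I^{-1})$ for $t\in Z_\kappa$.
By Lemma~\ref{lem:sign}~(1) and \eqref{eq:down}, the sign function of $\Xi^I$ is
\begin{equation}\label{eq:twist}
\eps^I(s)=-\eps(w_Isw_I)\qquad(s\in I).
\end{equation}

Let $\cN_I=M^I\cA\subset V\otimes\cA$.
As $\cA$ is free over $\cA_I$, we have $\cN_I\simeq M^I\otimes_{\cA_I}\cA$.
By \eqref{eq:basis},
\[
\cN_I=\bigoplus_{y:\ I\subset\Des(y)}\phi_{1,y}(V_y)=\bigcap_{s\in I}\cN_{\{s\}}.
\]
Since $\cN_{\{s\}}$ is generated by $V\otimes(T_s-\Xi(T_s))$, the submodule $\cN_I$ \emph{does not depend on $\delta$}.
Put $\cQ=\bigoplus_IL_{1_I}\otimes\cN_I$, with the differential given by the $\partial_s$ and the inclusions.

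Define $\cP^\delta\to\cQ$ to be $1\otimes\phi_{1,w_I}$ on the term $1_I$, and zero on the terms $m$ with $\max m\ge2$.
By Lemma~\ref{lem:cube} this is a map of complexes of $\cH$-modules.
By Lemma~\ref{lem:exact}~(2) it is a quasi-isomorphism on the piece with support $I$, for every $I$.

A family $\cF$ of spherical sets is \emph{convex} if $I\subset I'\subset I''$ and $I,I''\in\cF$ imply $I'\in\cF$.
The terms with support in $\cF$ then form subquotient complexes $\cP^\delta(\cF)$ and $\cQ(\cF)$, and $\cP^\delta(\cF)\to\cQ(\cF)$ is a quasi-isomorphism.
We put
\[
\cC^\delta=\Hom_\cA(\cP^\delta,M'),\qquad\cC^\delta(\cF)=\Hom_\cA(\cP^\delta(\cF),M').
\]
If $\cF'\subset\cF$ is downward closed in $\cF$, then $\cC^\delta(\cF')$ is a quotient of $\cC^\delta(\cF)$.

Let $\Der(\Omega)$ be the derived category of $C[\Omega]$-modules.
Fix an injective resolution $M'\to\cJ$ over $\cH$, and put $\RHom_\cA(M,M')=\Hom_\cA(M,\cJ)\in\Der(\Omega)$.
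The terms of $\cJ$ remain injective over $\cA_I$ and $\cA_IC[\Omega(1)_I]$, since $\cH$ is free over these algebras.
The functor $\Hom_\cA(M,-)$ from $\cH$-modules to $\Omega$-modules has the exact left adjoint $-\otimes_CM$, so it preserves injectives (see \cite[4.2]{Abe}).
Hence
\begin{equation}\label{eq:hyper}
\Ext^n_\cH(M,M')=H^n(\Omega,\RHom_\cA(M,M')).
\end{equation}

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item $\cC^\delta\simeq\RHom_\cA(M,M')$ in $\Der(\Omega)$.
\item $\cC^\delta(\{I\})\simeq L_{1_I}\otimes\RHom_{\cA_I}(M^I,M')[-\#I]$ in $\Der(\Omega_I)$.
\item Let $\Omega'\subset\Omega$ be a subgroup.
For $\Omega'$-stable convex families $\cF$ there are isomorphisms $\cC^+(\cF)\simeq\cC^-(\cF)$ in $\Der(\Omega')$ which commute with the quotient maps above.
\end{enumerate}
\end{lem}
\begin{proof}
We have equivariant quasi-isomorphisms
\[
\cC^\delta(\cF)\to\Hom_\cA(\cP^\delta(\cF),\cJ)\leftarrow\Hom_\cA(\cQ(\cF),\cJ),
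\]
which commute with the quotient maps.
The last complex does not depend on $\delta$, which gives (3).
For (2) use $\cN_I\simeq M^I\otimes_{\cA_I}\cA$, and for (1) use Proposition~\ref{prop:resolution}.
\end{proof}

Here and below $L_m$ is identified with its dual by declaring the monomials orthonormal.
Put $C_x=\Hom_{Z_\kappa}(V_x,V')$.
This space is isomorphic to $\Hom_C(V,V')$ if $\chi'(t)=\chi(xtx^{-1})$ for all $t\in Z_\kappa$, and is zero otherwise.
We have
\[
\cC^\delta=\bigoplus_{m\in\cM}L_m\otimes C_{x_m},\qquad d=\sum_s\xi_s\otimes\phi^*_{x_m,x_{m+1_s}},
\]
where $s$ runs over the elements with $m+1_s\in\cM$, and $\phi_{x,y}^*\colon C_x\to C_y$ is given by
\[
(\phi^*_{x,y}f)(v\otimes\tilde y)=\Xi'(E^\delta(\tilde x,\tilde y))f(v\otimes\tilde x).
\]
If the scalar in this formula is not zero, then $x^{-1}y$ fixes $\chi'$ by Lemma~\ref{lem:sign}~(1), and $\phi^*_{x,y}$ is bijective.

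\section{Extensions over the affine subalgebra}\label{sec:split}
\subsection{The decomposition}
We call a spherical set \emph{pure} if $\eps'$ is a non-zero constant on each of its components, and \emph{mixed} if this holds on none of them.
The empty set is both pure and mixed.
Let $I^\mix$ be the union of the mixed components of $I$.
If $I\subset I'$, then $I^\mix\subset(I')^\mix$.

Let $\Sigma$ be a simplicial complex with vertices in $S$, the empty face included.
Put $K(\Sigma)=\bigoplus_{D\in\Sigma}L_{1_D}$, with $D$ in degree $\#D$.
Its differential is left multiplication by $\sum_s\xi_s$, where terms which do not belong to $K(\Sigma)$ are dropped.
Thus $H^j(K(\Sigma))=\widetilde H^{j-1}(\Sigma,C)$.

\begin{defn}
Let $m\in\cM$.
\begin{enumerate}
\item We call $m$ \emph{admissible} if $I_i(m)$ is mixed for all $i\ge1$.
\item We call $s\in S$ a \emph{peak} of $m$ if $m(t)\le m(s)$ for all $t$ adjacent to $s$. Put
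\[
A_m=\{s\mid s\text{ is a peak of }m,\ \eps(w_msw_m^{-1})\eps'(s)=(-1)^{m(s)+1}\}.
\]
\item Let $\Sigma_m$ be the simplicial complex of the pure spherical subsets of $A_m$.
\end{enumerate}
\end{defn}
A peak $s$ lies in $I_i(m)$ for $i\le m(s)$ and in $I_i(m)^\perp$ for $i>m(s)$.
Hence $w_msw_m^{-1}\in S$, and (2) makes sense.

\begin{thm}\label{thm:split}
In $\Der(\Omega)$ we have
\[
\RHom_\cA(M,M')\simeq\bigoplus_{m\text{ admissible}}K(\Sigma_m)\otimes L_m\otimes C_{w_m}[-|m|].
\]
\end{thm}

\begin{rem}
Sections~\ref{sec:resolution} and~\ref{sec:split} only use that $C$ is a field in which $\#Z_\kappa\ne0$.
Take $Z_\kappa=\Omega=1$ and $c_s=-1$.
Then for two characters of the $0$-Hecke algebra of any Coxeter system of finite rank we get
\[
\Ext^n(\Xi,\Xi')\simeq\bigoplus_{m\text{ admissible}}\widetilde H^{n-|m|-1}(\Sigma_m,C).
\]
For $c_s=0$ each $m\in\cM$ contributes one class of degree $|m|$, in agreement with \cite{Ben}.
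For a general datum, only $m=0$ and the functions $1_s$ can contribute in degree one.
They correspond to the spaces $E'_2$ and $E'_1$ of \cite[4.3]{Abe}.
\end{rem}

We deduce the theorem from a recursion.
For a mixed set $\Gamma$, let $\Sigma(\Gamma)$ be the simplicial complex of the pure spherical sets $D\subset\Gamma^\perp$ on which $\eps=-\eps'$.

\begin{prop}\label{prop:step}
In $\Der(\Omega)$ we have $\cC^+\simeq\bigoplus_{\Gamma\text{ mixed}}K(\Sigma(\Gamma))\otimes\cC^+(\{\Gamma\})$.
\end{prop}

For the proof, fix a mixed set $\Gamma$ and consider the following families of spherical sets:
\begin{align*}
\cF_0&=\{I\mid\Gamma\subset I\},&\cF_1&=\{I\mid\Gamma\subset I\subset\Gamma\cup\Gamma^\perp\cup S^+\},\\
\cF_2&=\{I\mid\Gamma\subset I\subset\Gamma\cup\Gamma^\perp\},&\cF_3&=\{I\mid I^\mix=\Gamma\}.
\end{align*}
They are convex and $\Omega_\Gamma$-stable, and $\cF_{j+1}$ is downward closed in $\cF_j$.
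We will split the three quotient maps $\cC^+(\cF_j)\to\cC^+(\cF_{j+1})$.

\subsection{Reflections adjacent to $\Gamma$}
\begin{lem}\label{lem:vanish}
Let $m,m+1_s\in\cM$ with $m(s)=0$ and $\eps(s)\ne\delta$.
Let $J$ be the component of $\supp(m)\cup\{s\}$ containing $s$.
If $\Xi'(E^\delta(x_m,x_{m+1_s}))\ne0$, then $\eps'=\delta$ on $J$.
\end{lem}
\begin{proof}
Put $I=\supp(m)$.
We have $x_m^{-1}x_{m+1_s}=w_Iw_{I\cup\{s\}}=w_{J\setminus\{s\}}w_J$ and $N(x_m,x_{m+1_s})=\Rf_{I\cup\{s\}}\setminus\Rf_I$.
All these reflections have $s$ in their support, so they lie neither in $N(x_m)$ nor in $W^\delta$.
By \eqref{eq:up}, $E^\delta(x_m,x_{m+1_s})=T^\delta_{w_{J\setminus\{s\}}w_J}$.
Now use Lemma~\ref{lem:support} and Lemma~\ref{lem:sign}~(2).
\end{proof}

\begin{lem}\label{lem:adjacent}
The map $\cC^+(\cF_0)\to\cC^+(\cF_2)$ has a section in $\Der(\Omega_\Gamma)$.
\end{lem}
\begin{proof}
A component of the differential leading from $\cF_1$ to $\cF_0\setminus\cF_1$ adds to the support an element $s$ which is adjacent to $\Gamma$ and has $\eps(s)\ne+1$.
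The set $J$ of Lemma~\ref{lem:vanish} then contains a component of $\Gamma$, so it is not pure.
Hence this component of the differential vanishes in $\cC^+$.
Therefore $\cC^+(\cF_0)\to\cC^+(\cF_1)$ splits equivariantly.

A component leading from $\cF_2$ to $\cF_1\setminus\cF_2$ adds an element $s$ which is adjacent to $\Gamma$ and has $\eps(s)=+1$.
By the same argument with $\delta=-$, it vanishes in $\cC^-$.
So $\cC^-(\cF_1)\to\cC^-(\cF_2)$ splits equivariantly.
By Lemma~\ref{lem:compare}~(3), $\cC^+(\cF_1)\to\cC^+(\cF_2)$ splits in $\Der(\Omega_\Gamma)$.
\end{proof}

\subsection{Reflections orthogonal to $\Gamma$}
In this subsection $\delta=+$.
The terms of $\cC^+(\cF_2)$ are indexed by the functions $m_1+m_2$ with $\supp(m_1)=\Gamma$ and $\supp(m_2)\subset\Gamma^\perp$.
Writing $a=x_{m_1}$, we have $x_{m_1+m_2}=ax_{m_2}$.
Let $Y$ be the sum of the terms with $m_2=1_D$ and $D\in\Sigma(\Gamma)$.

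Suppose that $D\subset\Gamma^\perp$ is pure and $C_{aw_D}\ne0$.
Since $w_D$ fixes $\chi'$, we have $\chi'(t)=\chi(ata^{-1})$.
For $s\in\Gamma^\perp$ the element $\tilde a\tilde s\tilde a^{-1}$ is again a lift of $s$.
So Lemma~\ref{lem:sign}~(1) gives
\begin{equation}\label{eq:zero}
\eps(s)\ne0\iff\eps'(s)\ne0\qquad(s\in\Gamma^\perp).
\end{equation}

\begin{lem}\label{lem:sub}
The space $Y$ is a subcomplex of $\cC^+(\cF_2)$.
It is $\Omega_\Gamma$-equivariantly isomorphic to $K(\Sigma(\Gamma))\otimes\cC^+(\{\Gamma\})$.
\end{lem}
\begin{proof}
Take a non-zero term $m_1+1_D$ of $Y$, and consider the component of the differential in the direction $s$.
If $s\in\Gamma$, it lands in $Y$.
If $s\in D$, its scalar is $\Xi'(T^{\eps(s)}_{w_Dsw_D})$ by Lemma~\ref{lem:walk}~(5) and \eqref{eq:down}.
This is zero, since $\eps'(w_Dsw_D)=\eps'(s)=-\eps(s)$.

Let $s\in\Gamma^\perp\setminus D$ with $D\cup\{s\}$ spherical, and assume that the component is not zero.
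Let $J$ be the component of $D\cup\{s\}$ containing $s$, and put $J'=J\setminus\{s\}$.
We must show that $D\cup\{s\}\in\Sigma(\Gamma)$.
If $\eps(s)\ne+1$, then $\eps'=+1$ on $J$ by Lemma~\ref{lem:vanish}, and $\eps(s)=-1$ by \eqref{eq:zero}, as required.

Assume that $\eps(s)=+1$, and put $B=J\cap S^+$.
Every component of $J'$ is adjacent to $s$, and $\eps$ is constant on it.
Hence $B$ is connected.
Put $b=w_{B\setminus\{s\}}w_B$ and $z=bw_J$.
Then $N(w_{J'})\subset N(z)\subset N(w_J)$, and
\[
N(w_{J'},z)=\Rf_J\setminus(\Rf_{J'}\cup\Rf_B),\qquad N(z,w_J)=\Rf_B\setminus\Rf_{B\setminus\{s\}}.
\]
The first set is disjoint from $W^+$ and the second is contained in $W^+$.
By \eqref{eq:up},
\[
E^+(w_{J'},w_J)=T^+_{w_{J'}z}\,T^-_{w_Jb^{-1}w_J}.
\]
By our assumption and Lemma~\ref{lem:walk}~(5), $\Xi'$ is non-zero on both factors.
By Lemma~\ref{lem:support}, the second factor shows that $\eps'=-1$ on $w_JBw_J$, which has $\#B$ elements.
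Exactly $\#B-1$ elements of $J'$ have $\eps'=-1$.
Hence $\eps'(s)=-1$.

If $B\ne J$, some $t\in J\setminus B$ is adjacent to $s$, and $sts\in N(z)$.
Then $z\notin W_{J'}$, so $s\in\supp(w_{J'}z)$, and the first factor gives $\eps'(s)=+1$.
This is a contradiction.
So $B=J$ and $\eps'=-1$ on $J$, which shows that $D\cup\{s\}\in\Sigma(\Gamma)$.
Thus $Y$ is a subcomplex.

Define $K(\Sigma(\Gamma))\otimes\cC^+(\{\Gamma\})\to Y$ on $L_{1_D}\otimes L_{m_1}\otimes C_a$ by
\[
l\otimes l'\otimes f\mapsto ll'\otimes\phi^*_{a,aw_D}(f).
\]
This map is equivariant, and it is a map of complexes by Lemma~\ref{lem:cube}.
We have $E^+(a,aw_D)=T^-_{w_{D\cap S^+}}T^+_{w_{D\cap S^-}}$, on which $\Xi'$ is non-zero since $\eps'=-\eps$ on $D$.
So the map is bijective.
\end{proof}

\begin{lem}\label{lem:qis}
The composite $Y\to\cC^+(\cF_2)\to\cC^+(\cF_3)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The terms of $\cC^+(\cF_3)$ are those for which $D=\supp(m_2)$ is pure.
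Filter both complexes by $|m_1|+\#D$.
The filtration is finite in each degree, so it suffices to compare the pieces with fixed $m_1$ and $D$.
The piece of $\cC^+(\cF_3)$ is $\Hom_{\cA_D}(R,M')$, where
\[
R=\bigoplus_{\supp(m_2)=D}L_{m_1+m_2}\otimes V_{ax_{m_2}}\otimes\cA_D.
\]
By \eqref{eq:basis}, $R$ is isomorphic to $\bigoplus_{y\in W_D}\cB_D(D,y)\otimes V_{ay}$ up to a shift.
By Lemma~\ref{lem:exact}~(2) it has homology only at $m_2=1_D$.
Since $M'$ is injective over $\cA_D$ by Lemma~\ref{lem:sign}~(3), the cohomology of the piece is the space of cocycles in $L_{m_1+1_D}\otimes C_{aw_D}$.

We may assume that this term is not zero.
Then $\eps$ does not vanish on $D$, by \eqref{eq:zero}.
By \eqref{eq:down}, the whole term consists of cocycles if $\eps'(w_Dsw_D)\ne\eps(s)$ for all $s\in D$, and it contains no non-zero cocycle otherwise.
As $D$ is pure, this condition means that $D\in\Sigma(\Gamma)$.
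So the cohomology is exactly the corresponding piece of $Y$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:step} and Theorem~\ref{thm:split}}
\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $\cC_k\subset\cC^+$ be the subcomplex of the terms whose support $I$ satisfies $\#I^\mix\ge k$.
This is a finite $\Omega$-stable filtration.
The quotient $\cC_k/\cC_{k+1}$ is the direct sum of the complexes $\cC^+(\cF_3)$ over the mixed sets $\Gamma$ with $\#\Gamma=k$.

For such $\Gamma$, Lemmas~\ref{lem:adjacent}, \ref{lem:sub} and~\ref{lem:qis} give a morphism $\cC^+(\cF_3)\to\cC^+(\cF_0)\subset\cC_k$ in $\Der(\Omega_\Gamma)$ which lifts the inclusion of this summand.
Choose one $\Gamma$ in each $\Omega$-orbit and apply Frobenius reciprocity.
We get a section of $\cC_k\to\cC_k/\cC_{k+1}$ in $\Der(\Omega)$.
Hence $\cC^+\simeq\bigoplus_k\cC_k/\cC_{k+1}$, and Lemmas~\ref{lem:sub} and~\ref{lem:qis} identify the summands.
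\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Proposition~\ref{prop:step} and Lemma~\ref{lem:compare},
\begin{equation}\label{eq:recursion}
\RHom_\cA(M,M')\simeq\bigoplus_{\Gamma\text{ mixed}}K(\Sigma(\Gamma))\otimes L_{1_\Gamma}\otimes\RHom_{\cA_\Gamma}(M^\Gamma,M')[-\#\Gamma],
\end{equation}
where the sum over an orbit is understood as the object induced from $\Omega_\Gamma$.
The summand $\Gamma=\emptyset$ is the term $m=0$ of the theorem.

Let $\Gamma\ne\emptyset$ be mixed.
The admissible $m$ with support $\Gamma$ are the functions $1_\Gamma+m'$, where $m'$ is admissible for the pair $(M^\Gamma,M')$ over $\cA_\Gamma C[\Omega(1)_\Gamma]$.
We have $w_m=w_\Gamma w_{m'}$, $(V_{w_\Gamma})_{w_{m'}}=V_{w_m}$ and $L_m=L_{1_\Gamma}\otimes L_{m'}$.
The peaks of $m$ are the elements of $\Gamma^\perp$ and the peaks of $m'$ in $\Gamma$.
By \eqref{eq:twist}, $A_m\cap\Gamma=A_{m'}$.
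Hence $\Sigma_m$ is the join of $\Sigma(\Gamma)$ and $\Sigma_{m'}$, so $K(\Sigma_m)=K(\Sigma(\Gamma))\otimes K(\Sigma_{m'})$.
All these identifications are $\Omega_m$-equivariant.

Now apply \eqref{eq:recursion} to its own summands with $\Gamma\ne\emptyset$, and repeat.
After $k$ steps we have split off the terms with $\max m<k$, and the complement has cohomology only in degrees $\ge k$.
Later steps change only the complement.
Hence the sum of the inclusions of all the terms is a quasi-isomorphism.
\end{proof}

\section{Extensions between simple modules}
From now on the datum is of affine type and $\Xi'$ is supersingular, except in Remark~\ref{rem:sharp}.

\subsection{The cohomology of $\Sigma_m$}\label{subsec:graph}
Let $\cG_m$ be the graph on $A_m$ in which $s,t$ are joined if they are adjacent and $\eps'(s)\ne\eps'(t)$.
Since $\Xi'$ is supersingular, $\Sigma_m$ is the complex of all independent sets of $\cG_m$.
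For any graph $\cG$, write $K(\cG)$ for the complex $K$ attached to its independent sets.
The following rules are well known \cite{EH,Kozlov} and hold over $\Z$.
\begin{enumerate}
\item For the empty graph, $K$ has rank one and lies in degree $0$. A disjoint union of graphs gives a tensor product. If there is an isolated vertex, $K$ is acyclic.
\item Suppose that a vertex $u$ has exactly one neighbor $v$, and let $\cG'$ be obtained by deleting $v$ and all its neighbors. Then $H^j(K(\cG))\simeq H^{j-1}(K(\cG'))$.
\item For a cycle of length $l$, the cohomology is free and lies in one degree, the integer nearest to $l/3$. Its rank is $2$ if $3\mid l$, and $1$ otherwise.
\end{enumerate}
Rule (1) is clear, and (3) is \cite[Proposition~5.2]{Kozlov}.
For (2), the faces containing $v$ form a subcomplex $K(\cG')[-1]$, and the quotient is acyclic because $u$ becomes isolated.

Every component of $\cG_m$ is a tree or a cycle of even length.
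By the rules, $K(\Sigma_m)$ has cohomology in at most one degree.
We call this degree $d_m$, with $d_m=0$ in the acyclic case, and we define the $\Omega_m$-module
\[
U_m=H^{d_m}(K(\Sigma_m))\otimes L_m\otimes C_{w_m}.
\]

The action on the first factor is also explicit.
Suppose that $K(\cG)$ has free cohomology in a single degree $d$, and let $\omega$ be an automorphism of $\cG$.
By the Hopf trace formula, its trace on the integral cohomology is
\begin{equation}\label{eq:trace}
(-1)^d\sum_{D}(-1)^{\#(D/\langle\omega\rangle)},
\end{equation}
where $D$ runs over the $\omega$-stable independent sets.
Remove from $\cG_m$ the cycles of length divisible by $6$.
The cohomology for the remaining graph has rank at most one, so $\omega\in\Omega_m$ acts on it by \eqref{eq:trace}.
On the cohomology for a cycle of length $6j$, the rotation $\rho$ by one step has finite order and trace $1$.
Hence $\rho^2-\rho+1=0$.
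Since $\Z[\rho]/(\rho^2-\rho+1)$ is a principal ideal domain, this cycle contributes the tensor factor $C[\rho]/(\rho^2-\rho+1)$.

\subsection{Calculation of the extensions}
We no longer assume that $\Omega$ fixes $\Xi$ and $\Xi'$.
Let $\sigma=\pi_{\Xi,V}$ and $\sigma'=\pi_{\Xi',V'}$ be supersingular, and put $\Omega_{\Xi,\Xi'}=\Omega_\Xi\cap\Omega_{\Xi'}$.
Let $\Xi'_i\otimes V'_i$ be the conjugates of $\Xi'\otimes V'$ by representatives of the finite group $\Omega/\Omega_\Xi\Omega_{\Xi'}$.
For each $i$, the preceding constructions apply to $M=\Xi\otimes V$ and $M'=\Xi'_i\otimes V'_i$ over $\cH_\Xi\cap\cH_{\Xi'}$, whose length zero group is $\Omega_{\Xi,\Xi'}$.

In sums over $(i,m)$, the function $m$ runs over representatives of the $\Omega_{\Xi,\Xi'}$-orbits of admissible functions for the $i$-th pair.
The group $\Omega_m$ is the stabilizer of $m$ in $\Omega_{\Xi,\Xi'}$, and $d_m$ and $U_m$ refer to the $i$-th pair.

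\begin{thm}\label{thm:main}
For every $n$ we have
\[
\Ext^n_\cH(\sigma,\sigma')\simeq\bigoplus_{i,m}H^{n-|m|-d_m}(\Omega_m,U_m).
\]
The spectral sequence $H^k(\Omega,\Ext^j_\cA(\sigma,\sigma'))\Rightarrow\Ext_\cH^{k+j}(\sigma,\sigma')$ degenerates at $E_2$.
\end{thm}
\begin{proof}
By Shapiro's lemma and the Mackey decomposition \cite[4.2]{Abe},
\begin{align*}
\Ext^n_\cH(\sigma,\sigma')&\simeq\bigoplus_i\Ext^n_{\cH_\Xi\cap\cH_{\Xi'}}(\Xi\otimes V,\Xi'_i\otimes V'_i),\\
H^k(\Omega,\Ext^j_\cA(\sigma,\sigma'))&\simeq\bigoplus_iH^k(\Omega_{\Xi,\Xi'},\Ext^j_\cA(\Xi\otimes V,\Xi'_i\otimes V'_i)).
\end{align*}
A complex with cohomology in one degree is isomorphic to its cohomology in the derived category.
So the term $m$ in Theorem~\ref{thm:split} is $U_m[-|m|-d_m]$ in $\Der(\Omega_m)$.
The formula now follows from \eqref{eq:hyper} and Shapiro's lemma.

In the same way, $E_2^{k,j}$ is the sum of the $H^k(\Omega_m,U_m)$ with $|m|+d_m=j$.
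Thus $\bigoplus_{k+j=n}E_2^{k,j}$ and $\Ext^n_\cH(\sigma,\sigma')$ have the same finite dimension, and all differentials vanish.
\end{proof}

Combining this with Theorem~\ref{thm:abe}, we obtain the result announced in the introduction.

\begin{cor}\label{cor:all}
Let $\pi_1,\pi_2$ be simple modules of the pro-$p$-Iwahori Hecke algebra of $G$, with the notation of Theorem~\ref{thm:abe}.
If \eqref{eq:abe} fails, all extension groups vanish.
Otherwise
\[
\Ext^n_\cH(\pi_1,\pi_2)\simeq\bigoplus_{i,m}H^{n-r-|m|-d_m}(\Omega_m,U_m)
\]
for all $n$, where the right side is formed for the $\overline\cH$-modules $\sigma_1,\sigma_2$.
\end{cor}

We call $m$ \emph{reduced} if no non-empty set occurs more than twice among the $I_j(m)$, $j\ge1$.
Let $\mathcal I(m)$ be the set of the non-empty sets which occur.
Let $b_m$ be the $\mathbb F_p$-dimension of $\{\omega\in\Omega_m\mid\omega^p=1\}$.

\begin{cor}\label{cor:series}
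Put $h_m(t)=\sum_n\dim H^n(\Omega_m,U_m)t^n$.
In the situation of Theorem~\ref{thm:main} we have the finite sum
\[
\sum_n\dim\Ext^n_\cH(\sigma,\sigma')t^n=\sum_{i,\ m\text{ reduced}}\frac{t^{|m|+d_m}h_m(t)}{\prod_{I\in\mathcal I(m)}(1-t^{2\#I})}.
\]
Unless $p=3$ and $\cG_m$ contains a cycle of length divisible by $6$, the module $U_m$ is a direct sum of characters and
\[
h_m(t)=\dim(U_m^{\Omega_m})\frac{(1+t)^{\rk\Omega}}{(1-t)^{b_m}}.
\]
\end{cor}
\begin{proof}
Every element of $\cM$ is uniquely of the form $m+\sum_{I\in\mathcal I(m)}2k_I1_I$, with $m$ reduced and $k_I\ge0$.
Adding the sum does not change admissibility, the stabilizer, $w_m$, the peaks or the parities of the values.
This gives the first formula.

Commutators in $\Omega(1)_\Xi$ lie in $Z_\kappa$, which acts on $V$ by scalars.
Hence, for $\omega\in\Omega(1)_\Xi$, the element $\omega^{\#Z_\kappa}$ acts on $V$ by a scalar, by Schur's lemma.
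Since $p\nmid\#Z_\kappa$, $\omega$ acts semisimply on $V$, and the same holds for $V'$.
So every element of $\Omega_m$ acts semisimply on $C_{w_m}$.
By subsection~\ref{subsec:graph} it acts semisimply on $U_m$ outside the excluded case, since $\rho^2-\rho+1$ is separable for $p\ne3$.
As $\Omega_m$ is abelian, $U_m$ is a sum of characters.
A non-trivial character of an abelian group has no cohomology.
For the trivial character use the K\"unneth formula and $\rk\Omega_m=\rk\Omega$.
\end{proof}

\begin{rem}\label{rem:sharp}
In total degree one, Abe proved the degeneration for arbitrary Coxeter systems.
In higher degrees it fails in that generality.
To see this we use the known realization of suspensions as independence complexes of bipartite graphs \cite{NR}.

Let $X$ be the disjoint union of a $3p$-gon and a point, and let $\Omega=\Z/p\Z$ rotate the polygon.
Let $S$ be the disjoint union of the set of vertices and the set of facets of $X$.
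Let $st$ have infinite order if $s$ is a vertex outside the facet $t$, and let all other pairs commute.
Take $Z_\kappa=1$, $c_s=-1$ and $V=V'=C$.
Let $\eps'=-\eps$ be $+1$ on vertices and $-1$ on facets.
Both characters are supersingular, and only $m=0$ is admissible.

The sets of vertices which are not faces of $X$ span a subcomplex of $K(\Sigma_0)$.
The quotient is acyclic: filtered by the number of vertices, its pieces are the complexes of the simplices formed by the facets containing a given face.
Hence $K(\Sigma_0)$ is isomorphic in $\Der(\Omega)$ to the reduced cochain complex of $X$ shifted by two, that is, to the cochain complex of the polygon shifted by two.
As $\Omega$ acts freely on the polygon, $\Ext^n_\cH(M,M')=0$ for $n>3$.
But $E_2^{k,2}\ne0$ for all $k\ge0$.
\end{rem}

\subsection{Projective dimension}
Let $\cH$ be the pro-$p$-Iwahori Hecke algebra of $G$.

\begin{thm}\label{thm:pd}
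Let $\pi=I(P,\sigma,Q)$ be a simple module, with $\sigma=\pi_{\Xi,V}$, and put $X_0=\Delta(\sigma)\setminus\Delta_P$.
Consider the following conditions.
\begin{enumerate}
\item[(a)] Every irreducible component of the root system with basis $\Delta_P$ has rank one.
\item[(b)] $\chi(c_{\tilde s})\ne0$ for all $s\in S_P$.
\item[(c)] The group $(\Omega_P)_\Xi/\Lambda_{X_0}$ has no element of order $p$.
\end{enumerate}
If they all hold, the projective dimension of $\pi$ is $\rk G$.
Otherwise $\Ext^n_\cH(\pi,\pi)\ne0$ for infinitely many $n$.
\end{thm}
\begin{proof}
We first apply Corollary~\ref{cor:all} to $\pi_1=\pi_2=\pi$.
Then $r=0$, and we use the index $i$ with $\Xi'_i\otimes V'_i=\Xi\otimes V$.

If (a) or (b) fails, there is a non-empty mixed set $\Gamma$.
Indeed, if $\eps(s)=0$ for some $s$, take $\Gamma=\{s\}$.
Otherwise some component of $S_P$ has at least three vertices.
By supersingularity it contains two adjacent elements of opposite signs, and they form a spherical set.
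For $m=2k\cdot1_\Gamma$ we have $w_m=1$, $A_m=\emptyset$ and $U_m=\End_C(V)$.
The identity of $V$ gives a non-zero class in degree $2k\#\Gamma$ for every $k$.
If (c) fails, then $b_0\ge1$, and by Corollary~\ref{cor:series} the term $m=0$ is non-zero in all degrees.

Now assume (a), (b) and (c).
Let $\pi_2$ be a simple module such that $(\pi,\pi_2)$ satisfies \eqref{eq:abe}.
We have $X\subset X_0$ and $r\le\#X$.
By (b), $W_{\aff,P}$ fixes $\chi$.
So $U_m\ne0$ implies that $\Xi'_i$ restricts to $\chi$ on $Z_\kappa$, and then its sign function vanishes nowhere.
By (a), the non-empty connected spherical sets are singletons, so only $m=0$ contributes.
We have $d_0\le\#\Delta_P$, since the faces of $\Sigma_0$ are spherical.

The group $\Omega_{\Xi,\Xi'}$ has finite index in $(\Omega_P)_\Xi/\Lambda_X$.
The latter has rank $\rk G-\#\Delta_P-\#X$.
It has no element of order $p$, by (c) and because $\Lambda_{X_0}/\Lambda_X$ is torsion-free.
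So the cohomology of $\Omega_{\Xi,\Xi'}$ vanishes above this rank.
Therefore $\Ext^n_\cH(\pi,\pi_2)=0$ for $n>\rk G$ and all simple $\pi_2$.

We extend this vanishing to every finitely generated module $N$ by noetherian induction.
Recall that $\cH$ is finite over its center, which is a finitely generated $C$-algebra \cite{Vig2}.
If $N$ has a simple submodule, pass to the quotient.
Otherwise the maximal ideal of the center which kills $\pi$ contains a non-zero-divisor $z$ on $N$, and $\Ext^n_\cH(\pi,N)$ embeds into $\Ext^n_\cH(\pi,N/Nz)$.
So the projective dimension is at most $\rk G$.

For the lower bound let $\Xi'$ have parameters $(\chi,-\eps)$.
It is supersingular and has the same stabilizer as $\Xi$.
The graph $\cG_0$ is a disjoint union of $\#\Delta_P$ edges.
So $d_0=\#\Delta_P$, and $H^{d_0}(K(\Sigma_0))$ is a character $\theta$ of $(\Omega_P)_\Xi/\Lambda_{X_0}$.
Put $\sigma_2=\pi_{\Xi',V\otimes\theta^{-1}}$.
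Then $\Delta(\sigma_2)\supset\Delta(\sigma)$.
Take $\pi_2=I(P,\sigma_2,Q_2)$ with $\Delta_{Q_2}=\Delta_P\cup(X_0\setminus\Delta_Q)$.
Then \eqref{eq:abe} holds, $X=X_0$, $r=\#X_0$ and $U_0=\End_C(V)$.
By Corollary~\ref{cor:series}, $U_0$ has non-zero cohomology in degree $\rk G-\#\Delta_P-\#X_0$.
Hence $\Ext_\cH^{\rk G}(\pi,\pi_2)\ne0$.
\end{proof}

For split $G$ with $p\nmid\#\pi_1(G)_{\mathrm{tor}}$, condition (c) is automatic and we recover the criterion of \cite{Koz}.
For the trivial module of $\mathrm{PGL}_2$ the group in (c) is $\Z/2\Z$, which accounts for Koziol's example at $p=2$.

\subsection{Example: $G=\mathrm{GL}_n$}
Here $S=\{s_0,\dots,s_{n-1}\}$, and $\Omega\simeq\Z$ is generated by a rotation $\omega$ whose $n$-th power has a central lift.
We consider $n$-dimensional simple supersingular modules, so that $\Omega_\Xi=\langle\omega^n\rangle$.
If this lift acts on two such modules by different scalars, all extension groups vanish.
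Assume that the scalars agree.
Then $h_m(t)=(1+t)\dim U_m$.

(1)
Suppose that $\chi$ and $\chi'$ each have $n$ pairwise distinct components.
Then $\eps=\eps'=0$, every $m$ is admissible and $A_m=\emptyset$.
The generating series is $(1+t)\sum_mt^{|m|}$.
Here $m\colon S\to\Z_{\ge0}$ runs over the functions with at least one zero for which $\chi(w_m\,\cdot\,w_m^{-1})$ is a cyclic permutation of $\chi'$.
For $n=2$ and $\sigma=\sigma'$ the dimensions are $1,3,4,4,\dots$.

(2)
Let $n=2$ and $\chi_1=\chi_2$.
Only $m=0$ is admissible, and the series for $\sigma=\sigma'$ is $(1+t)^2$.
In degree one, this and (1) agree with \cite[4.7]{Abe}.

(3)
Let $n=3$ and $\chi=\chi'=1$.
There are two modules, according as the sign function takes the value $+1$ once or twice.
Take $\eps'=(+,-,-)$; the other case is symmetric.
We may rotate $\eps$ instead of $\eps'$.
The admissible functions are $0$ and $k\cdot1_{\{s_0,s_j\}}$ for $k\ge1$ and $j=1,2$.

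The function $0$ gives a class of degree $0$ for $\eps=\eps'$, and a class of degree $1$ for each of $(-,+,-)$, $(-,-,+)$ and $(-,+,+)$.
The function $k\cdot1_{\{s_0,s_j\}}$ gives a class of degree $2k$ if $(\eps(s_0),\eps(s_j))=(+,-)$, a class of degree $2k+1$ if this pair is $(-,+)$, and nothing otherwise.
Hence
\[
\sum_k\dim\Ext^k_\cH(\sigma,\sigma')t^k=
\begin{cases}
(1+t)^2/(1-t)&(\sigma\simeq\sigma'),\\
t(1+t)^2/(1-t)&(\sigma\not\simeq\sigma').
\end{cases}
\]

\begin{thebibliography}{DCS00}
\bibitem[Abe19]{Abe19}
N.~Abe, \emph{Modulo $p$ parabolic induction of pro-$p$-Iwahori Hecke algebra}, J. Reine Angew. Math. \textbf{749} (2019), 1--64.

\bibitem[Abe23]{Abe}
N.~Abe, \emph{Extension between simple modules of pro-$p$-Iwahori Hecke algebras}, J. Inst. Math. Jussieu \textbf{22} (2023). Numbering as in arXiv:1705.00728.

\bibitem[Ben24]{Ben}
D.~J. Benson, \emph{The cohomology of the nilCoxeter algebra}, arXiv:2407.21175.

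\bibitem[DCS00]{DS}
C.~De~Concini and M.~Salvetti, \emph{Cohomology of Coxeter groups and Artin groups}, Math. Res. Lett. \textbf{7} (2000), 213--232.

\bibitem[Dup26]{Dup}
N.~Dupr\'e, \emph{Pro-$p$ Iwahori-Hecke modules in semisimple rank one and singularity categories}, arXiv:2604.11235.

\bibitem[EH06]{EH}
R.~Ehrenborg and G.~Hetyei, \emph{The topology of the independence complex}, European J. Combin. \textbf{27} (2006), 906--923.

\bibitem[Fay05]{Fay}
M.~Fayers, \emph{$0$-Hecke algebras of finite Coxeter groups}, J. Pure Appl. Algebra \textbf{199} (2005), 27--41.

\bibitem[G\"or07]{Gor}
U.~G\"ortz, \emph{Alcove walks and nearby cycles on affine flag manifolds}, J. Algebraic Combin. \textbf{26} (2007), 415--430.

\bibitem[Koi26]{Koi}
J.~Koizumi, \emph{Magnitude homology of tope graphs}, arXiv:2607.11863.

\bibitem[Koz15]{Koz}
K.~Koziol, \emph{Homological dimension of simple pro-$p$-Iwahori--Hecke modules}, arXiv:1512.00247.

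\bibitem[Kzl99]{Kozlov}
D.~N. Kozlov, \emph{Complexes of directed trees}, J. Combin. Theory Ser. A \textbf{88} (1999), 112--122.

\bibitem[Nad17]{Nad}
S.~Nadimpalli, \emph{On extensions of characters of affine pro-$p$ Iwahori--Hecke algebra}, arXiv:1703.03110.

\bibitem[NR09]{NR}
U.~Nagel and V.~Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. \textbf{16} (2009), no.~2, R3.

\bibitem[Oll14]{Oll}
R.~Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory \textbf{8} (2014), 1071--1111.

\bibitem[OS14]{OS}
R.~Ollivier and P.~Schneider, \emph{Pro-$p$ Iwahori-Hecke algebras are Gorenstein}, J. Inst. Math. Jussieu \textbf{13} (2014), 753--809.

\bibitem[Vig14]{Vig2}
M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group II}, M\"unster J. Math. \textbf{7} (2014), 363--379.

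\bibitem[Vig15]{Vig3}
M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a $p$-adic group III}, J. Inst. Math. Jussieu (2015), 1--38.

\bibitem[Vig16]{Vig1}
M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. \textbf{152} (2016), 693--753.
\end{thebibliography}
\end{document}
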